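\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\newcommand{\Sym}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bc}{{\bf c}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

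\begin{document}

\title[Tails of the BEKK recursion with non-spherical innovations]{Tails of the BEKK recursion with non-spherical innovations: a nonlinear Kesten theorem and negative logarithmic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the BEKK and VEC multivariate GARCH recursions with a general innovation density. They involve a matrix square root and are not affine stochastic recurrence equations. Under a primitivity condition, which holds for almost every BEKK parameter, we prove that a stationary solution exists if and only if a Lyapunov exponent is negative, and we obtain multivariate regular variation with exact power tails. The scalar BEKK model is not primitive, and there both conclusions can fail. Every direction has its own Kesten index, and the tails are Laplace integrals over the directions, of order $x^{-\alpha}(\log x)^{-(d-1)/2}$ in the nondegenerate case. For a scalar ARCH model we give an integral test for stationarity. It shows that in dimension $d\ge4$ a stationary solution can exist although the Lyapunov exponent is zero.
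\end{abstract}
\maketitle

\section{Introduction}

\subsection{Results and motivation}

This paper is about the multivariate GARCH recursion
\begin{equation}\label{model}
X_t=H_t^{1/2}Z_t,\qquad H_t=C+\sum_{i=1}^q\cA_i(X_{t-i}X_{t-i}')+\sum_{i=1}^q\cB_i(H_{t-i}),\qquad t\in\Z .
\end{equation}
The innovations $Z_t$ are i.i.d.\ copies of a random vector $Z\in\R^d$, the matrix $C$ is positive definite, and $H^{1/2}$ is the symmetric square root. The coefficients $\cA_i,\cB_i$ are linear maps of symmetric matrices which preserve positive semidefiniteness. This is the VEC model \cite{BEW}. It is the BEKK model \cite{EK} when each coefficient is a sum of maps $h\mapsto MhM'$, with real matrices $M$ whose entries may have any sign.

For $d=1$, \eqref{model} can be written as an affine stochastic recurrence equation (SRE). A stationary solution then exists exactly when the top Lyapunov exponent is negative \cite{Nelson,BP}, and Kesten's theorem \cite{Kesten} gives its tails \cite{BDMgarch}. The wish for a similar theory when $d\ge2$ lies behind the work of Matsui and \'Swi\k{a}tkowski \cite{MS} on triangular SREs. They name BEKK models as the next application. They also ask what happens when tail indices coincide, when entries are negative, and when the coefficients are neither triangular nor of Kesten's type.

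For \eqref{model} there is an obstacle that comes before these questions. When $d\ge2$, the term $H^{1/2}ZZ'H^{1/2}$ is neither linear nor monotone in $H$, so there is no product of i.i.d.\ matrices to analyse. In special cases a linear structure can be recovered in law from the rotation invariance of $Z$. We assume no symmetry of $Z$, and we prove three results.

The first is a full analogue of the univariate theory (Theorem \ref{thmA}). Suppose that $Z$ has a density with full support and a finite moment of some positive order, and that the coefficients satisfy the nondegeneracy and primitivity assumptions of Condition (K) below. These hold for Lebesgue almost every BEKK parameter. Then a stationary solution exists if and only if a Lyapunov exponent $\gamma$ is negative. When the associated moment equation has a root, which is automatic for the usual innovation laws, all finite-dimensional distributions are multivariate regularly varying and
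\begin{equation}\label{pareto}
\P(u'X_t>x)\sim c(u)\,x^{-\alpha},\qquad c(u)>0,\quad u\ne0 .
\end{equation}

The second result concerns the scalar BEKK model
\begin{equation}\label{scalar}
X_t=H_t^{1/2}Z_t,\qquad H_{t+1}=C+aX_tX_t'+bH_t ,
\end{equation}
a common choice in high dimension and the extreme case of coinciding diagonal coefficients. Each unit vector $v$ now has its own index $\alpha(v)$, given by $\E(b+a(v'Z)^2)^{\alpha(v)/2}=1$. We express the tails as integrals of $x^{-\alpha(v)}$ over $v$, with a power saving in the error (Theorem \ref{thmB}). If the minimum $\alpha_*$ of $\alpha(v)$ is nondegenerate, then for almost every $u$
\begin{equation}\label{neglog}
\P(u'X_t>x)\sim c(u)\,x^{-\alpha_*}(\log x)^{-(d-1)/2}.
\end{equation}
So the logarithmic power is negative and depends on the dimension.

The third result shows that the Lyapunov criterion also fails for \eqref{scalar}. For $b=0$ and $C=I$, stationarity is decided by an integral test (Theorem \ref{thmC}). At a nondegenerate critical point, where the largest Lyapunov exponent is zero, a stationary solution exists if and only if $d\ge4$.

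Section \ref{sec:pre} sets up a Markov representation and lists the assumptions. In Section \ref{sec:main} we state the theorems and derive them from lemmas which are proved in Sections \ref{sec:prim} and \ref{sec:scalar}. Section \ref{sec:appl} treats full, integrated and asymmetric BEKK models. Section \ref{sec:concl} comments on the constants and on what remains open.

\subsection{Kesten's condition and previous results}

Consider an SRE $W_t=A_tW_{t-1}+B_t$ with nonnegative matrices. Kesten's condition implies that some product $A_1\cdots A_n$ has strictly positive entries with positive probability. His theorem gives a tail $cx^{-\alpha}$, where $\alpha$ solves $\lim_n(\E\|A_1\cdots A_n\|^\alpha)^{1/n}=1$. Invertible matrices are treated in \cite{GL}, and \cite{BDM} surveys the subject. Our primitivity assumption is a counterpart of Kesten's condition for the cone of positive semidefinite matrices.

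For triangular matrices with distinct diagonal indices, the coordinates have exact power tails, possibly with different exponents \cite{MS}. For $2\times2$ matrices with equal indices, the factors $\log x$, $(\log x)^{\alpha}$ and $(\log x)^{\alpha/2}$ occur \cite{DZ,DM}. These factors make the tail heavier, in contrast with \eqref{neglog}.

For \eqref{model} with general innovations, the standard stationarity result is due to Boussama, Fuchs and Stelzer \cite{BFS}. Their sufficient condition is that $\sum_i(\cA_i+\cB_i)$ has spectral radius less than one, and it implies finite variance. A sufficient condition of contraction type is given in \cite{HP}. The tail results closest to ours are those of Pedersen and Wintenberger \cite{PW}, Matsui and Pedersen \cite{MP}, and Mentemeier and Wintenberger \cite{MW}. Their BEKK models have Gaussian innovations and $\cB_i=0$, in which case $X_t$ solves an affine SRE in law. A recursion similar to \eqref{scalar}, with orthogonally invariant noise, was introduced in \cite{GBL}. Ko{\l}odziejek and Szpojankowski \cite{KS} reduce it to a scalar SRE and obtain exact power tails. We know of no published necessary and sufficient stationarity condition, and no tail asymptotics, for \eqref{model} with $d\ge2$ and general innovations.

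Several of our tools have earlier sources. Comparing a recursion with its homogeneous part is the idea of Goldie's implicit renewal theory \cite{Goldie}. It was applied to maps that are asymptotically similarities in \cite{Mirek}, and a homogeneous limit chain was used for univariate threshold AR-ARCH models in \cite{CP,Cline}. Transfer operators on a compact space of directions come from \cite{Kesten,GL}. For Mellin transforms, and for Landau's theorem as a way to prove positivity of a tail constant, see \cite{Guivarch,BDGHU}.

Two features of \eqref{model} need new arguments. The homogeneous chain degenerates on singular matrices, and it is not known to contract any metric. We handle the first by a rank argument, and the second by interpolating between a spectral gap and a crude Lipschitz bound. In the scalar case there is no spectral gap, and the main point is to prove that the direction of a large excursion has a continuous positive density.

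\section{Preliminaries and stationarity}\label{sec:pre}

A \emph{stationary solution} is a strictly stationary sequence $(X_t,H_t,Z_t)$ satisfying \eqref{model} in which $Z_t$ is independent of $(H_j,Z_{j-1})_{j\le t}$. The letter $K$ denotes constants that may change from line to line, and $\rho(\cdot)$ is the spectral radius.

Let $\Sym$ be the space of symmetric $d\times d$ matrices, with the operator norm and the order given by the positive semidefinite cone $\Sym_+$. We write $h>0$ if $h$ is positive definite. Put $\cE=\Sym^q$, $\cE_+=\Sym_+^q$ and $\|y\|=\max_i\|y^{(i)}\|$. With $y^{(q+1)}=0$, define
\[
(\cB y)^{(i)}=\cB_i(y^{(1)})+y^{(i+1)},\qquad \cA h=(\cA_1h,\dots,\cA_qh),\qquad \cM y=\cB y+\cA y^{(1)},
\]
and $\bc=(C,0,\dots,0)$. If only the $i$th component of $y$ is nonzero, both $\cB^{i-1}$ and $\cM^{i-1}$ move it to the first place. Since $C>0$, it follows that
\begin{equation}\label{radius}
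\rho(\cB)<1\iff\cB^n\bc\to0,\qquad\text{and}\qquad \rho(\cM)=\limsup_n\|\cM^n\bc\|^{1/n}.
\end{equation}

Let $S_t^{(1)}=H_t$, and for $i\ge2$ let
$S_t^{(i)}=\sum_{j\ge i}[\cA_j(X_{t+i-1-j}X_{t+i-1-j}')+\cB_j(H_{t+i-1-j})]$.
Then \eqref{model} reads $S_{t+1}=\bc+\cB S_t+\cA(X_tX_t')$. A stationary solution satisfies $S_t\ge\sum_{n\ge0}\cB^n\bc$, so $\rho(\cB)<1$ is necessary for stationarity.

When $\rho(\cB)<1$, put $Y_t=S_t-(I-\cB)^{-1}\bc$ and let $\bar C\ge C$ be the first component of $(I-\cB)^{-1}\bc$. Then $H_t=\bar C+Y_t^{(1)}$ and $Y_{t+1}=G(Y_t,Z_t)$, where
\[
G(y,z)=\cB y+\cA(xx'),\qquad x=(\bar C+y^{(1)})^{1/2}z .
\]
The \emph{homogeneous recursion}, which is defined for all coefficients, is
\[
F(y,z)=\cB y+\cA(xx'),\qquad x=(y^{(1)})^{1/2}z .
\]
It satisfies $F(\lambda y,z)=\lambda F(y,z)$ for $\lambda>0$. We write $G_n(y)$ and $F_n(y)$ for the iterates driven by $Z_0,\dots,Z_{n-1}$, and we call the successive vectors $x$ the \emph{returns}. For both recursions the state after $n$ steps is
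\begin{equation}\label{obs}
\cB^ny+\Psi_n(x_0,\dots,x_{n-1}),\qquad \Psi_n(x_0,\dots,x_{n-1})=\sum_{j<n}\cB^{n-1-j}\cA(x_jx_j').
\end{equation}
The ranges of the maps $\Psi_n$ increase with $n$. Let $\Gamma$ be the closure of their union. It is a closed cone, invariant under $F$ and $G$. For a stationary solution, $\cB^nY_{t-n}\to0$ in probability, so $Y_t\in\Gamma$. Thus stationary solutions correspond to invariant probabilities of the kernel $Pf(y)=\E f(G(y,Z))$ on $\Gamma$.

We use two alternative sets of assumptions.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{{\bf Condition} (K)\\
(K-1) $Z$ has a Lebesgue density, its support is $\R^d$, and $s_\infty:=\sup\{s:\E|Z|^{2s}<\infty\}>0$.\\
(K-2) There is an invertible matrix $B$ with $\cB_1(h)\ge BhB'$ for all $h\in\Sym_+$.\\
(K-3) $\cA\ne0$, and there is $n_0$ such that $(\cM^{n_0}y)^{(1)}>0$ for all $y\in\cE_+\setminus\{0\}$.}}

\medskip
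\noindent\fbox{\parbox{0.97\textwidth}{{\bf Condition} (S)\\
(S-1) The model is \eqref{scalar} with $d\ge2$, $a>0$ and $b\ge0$.\\
(S-2) $Z$ has moments of all orders and a positive $C^1$ density $p$, and $|\nabla\log p|$ grows at most polynomially.}}
\medskip

Condition (S-2) implies (K-1).

\begin{lemma}\label{lem:tv}
Assume {\rm(K-1)}. There is $N_1$ with the following properties. If $\rho(\cB)<1$, the law of $G_{N_1}(y)$ is continuous in total variation on $\Gamma$. Under {\rm(K-2)}, the law of $F_{N_1}(y)$ is continuous in total variation on $\Gamma^\circ=\{y\in\Gamma:y^{(1)}>0\}$.
\end{lemma}

\begin{proof}
In both cases each return has the form $h^{1/2}Z_j$, where $h>0$ is a continuous function of $y$ and the earlier returns. The density of $h^{1/2}Z$ is continuous in $L^1$ as a function of $h>0$. Changing one conditional density at a time and using dominated convergence, we see that the joint density of $(x_0,\dots,x_{n-1})$ is continuous in $L^1$ as a function of $y$. It remains to absorb the term $\cB^ny$ in \eqref{obs}.

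Let $m=\dim\cE$, $\cE_0=\operatorname{span}\Gamma$ and $\cE_1=\cB^m\cE_0$, so that $\cB\cE_1=\cE_1$. By the Cayley--Hamilton theorem, for each $l\ge m$ the vectors $\cB^k\cA(xx')$ with $l\le k<l+m$ and $x\in\R^d$ span $\cB^l\cE_0=\cE_1$. Put $N_1=m+m^2$ and
\[
\Theta=\sum_{j<m^2}\cB^{N_1-1-j}\cA(x_jx_j')\in\cE_1 .
\]
Each block of $m$ consecutive terms can supply a vector outside any given proper subspace of $\cE_1$. So for some choice of the $x_j$, the terms of $\Theta$ span $\cE_1$. Differentiating along dilations of the $x_j$ shows that the polynomial map $\Theta$ is a submersion at that point, hence almost everywhere.

Therefore $(\Theta,x_{m^2},\dots,x_{N_1-1})$ has a density on $\cE_1\times\R^{dm}$, which is continuous in $L^1$ as a function of $y$. This remains true after translating $\Theta$ by $\cB^{N_1}y\in\cE_1$. The state at time $N_1$ is a fixed function of the translated vector.
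\end{proof}

\begin{lemma}\label{lem:erg}
Assume {\rm(K-1)} and $\rho(\cB)<1$. Let $V\ge0$ be locally bounded on $\Gamma$, with $V(y)\to\infty$ as $\|y\|\to\infty$, and suppose that
\begin{equation}\label{drift}
PV\le\rho V+K\qquad\text{for some }\rho<1 .
\end{equation}
Then $P$ has a unique invariant probability $\pi$. Moreover $\pi(V)<\infty$, and for some $\rho_1<1$ we have $\|P^n(y,\cdot)-\pi\|_{TV}\le K(1+V(y))\rho_1^n$. In particular the stationary solution is geometrically $\beta$-mixing.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tv}, $P$ is a T-chain. Zero innovations lead from $y$ to $\cB^ny\to0$. Hence every neighbourhood of $0$ has positive $P^n(y,\cdot)$-probability for all large $n$. So the chain is $\psi$-irreducible and compact sets are petite \cite[Proposition 6.2.1, Theorem 6.2.5]{MT}. Continuity in total variation at $0$ shows that $P^n(y,\cdot)$ and $P^n(\wt y,\cdot)$ are not mutually singular for large $n$, so the chain is aperiodic. The geometric ergodic theorem \cite[Theorem 15.0.1]{MT} now applies.
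\end{proof}

\section{The main results and the proof of the main part}\label{sec:main}

\subsection{The main results}

Let $\Sigma=\{y\in\Gamma:\|y\|=1\}$.

\begin{theorem}\label{thmA}
Assume {\rm(K)}. For $y\in\Gamma\setminus\{0\}$ and $s<s_\infty$, the limits
\begin{equation}\label{limits}
\gamma=\lim_{n\to\infty}\frac1n\E\log\|F_n(y)\|,\qquad k(s)=\lim_{n\to\infty}\big(\E\|F_n(y)\|^s\big)^{1/n}
\end{equation}
exist and do not depend on $y$.

{\rm(i)} A stationary solution of \eqref{model} exists if and only if $\gamma<0$. It is then unique in law and geometrically $\beta$-mixing.

{\rm(ii)} Let $\gamma<0$ and $k(\kappa)=1$ for some $\kappa\in(0,s_\infty)$, and put $\alpha=2\kappa$. Then there are $c>0$ and a probability $\nu$ on $\Sigma$ such that, as $x\to\infty$,
\begin{equation}\label{Ytail}
x^{\kappa}\,\P\big(\|Y_0\|>x,\ Y_0/\|Y_0\|\in\cdot\,\big)\to c\,\nu\qquad\text{weakly}.
\end{equation}
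For each $n$, the measures $x^\alpha\P(x^{-1}(X_0,\dots,X_n)\in\cdot\,)$ converge vaguely on $\R^{d(n+1)}\setminus\{0\}$ to a nonzero limit, and \eqref{pareto} holds.
\end{theorem}

The root $\kappa$ exists if $s_\infty=\infty$, or if $\E|v'Z|^{2s_\infty}=\infty$ for all $v\ne0$; see Remark \ref{rem:root}. The latter covers independent Student components with equal degrees of freedom.

For the scalar model, let $\cP$ be the unit sphere of $\R^d$ with $v$ and $-v$ identified. It carries the distance $\dist(v,\wt v)=\min_\pm|v\pm\wt v|$ and the uniform probability $dv$. Here $F(vv',Z)=A_vvv'$, where
\[
A_v=b+a(v'Z)^2 .
\]
Put $\gamma(v)=\E\log A_v$ and $k_v(s)=\E A_v^s$. Let $\kappa(v)$ be the largest root of $k_v(s)=1$ in $[0,\infty)$, and set
\[
\alpha(v)=2\kappa(v),\qquad \kappa_*=\min_{\cP}\kappa(v),\qquad \alpha_*=2\kappa_* .
\]
Thus $\kappa(v)>0$ exactly when $\gamma(v)<0$.

\begin{theorem}\label{thmB}
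Assume {\rm(S)}, $b>0$ and $\max_v\gamma(v)<0$. Then \eqref{scalar} has a stationary solution, unique in law and geometrically $\beta$-mixing. There are $\eps'>0$ and a continuous function $c\ge0$ on $\cP$, strictly positive on $\{\alpha(v)=\alpha_*\}$, such that for every $u\neq0$
\begin{equation}\label{laplace}
\P(u'X_0>x)=\int_{\cP}c(v)\,\E\Big[\big((u'v)(v'Z)\big)_+^{\alpha(v)}\Big]\,x^{-\alpha(v)}\,dv+O(x^{-\alpha_*-\eps'}).
\end{equation}
In particular $\P(u'X_0>x)=x^{-\alpha_*}\ell_u(x)$ with $\ell_u$ slowly varying. If $\alpha(\cdot)$ has a positive definite Hessian at each of its minimizers, then for some $c_u>0$
\[
\ell_u(x)\sim
\begin{cases}
c_u(\log x)^{-(d-1)/2}&\text{if $u'v\neq0$ for some minimizer $v$},\\
c_u(\log x)^{-(d-1+\alpha_*)/2}&\text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thmC}
Assume {\rm(S)}, $b=0$ and $C=I$. Then \eqref{scalar} has a stationary solution if and only if
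\begin{equation}\label{test}
\int_{\cP}\frac{dv}{\max\{-\gamma(v),0\}}<\infty ,
\end{equation}
where $1/0=\infty$.
\end{theorem}

\begin{example}\label{ex}
Let $\Lambda=\operatorname{diag}(l_1,\dots,l_d)$ with $0<l_1<\dots<l_d<1$, and let $Z$ have the law $\frac12N(0,I+\Lambda)+\frac12N(0,I-\Lambda)$. Then $\E Z=0$, $\E ZZ'=I$, and (S-2) holds. We have
\[
k_v(2)=b^2+2ab+3a^2\big(1+(v'\Lambda v)^2\big).
\]
This has a unique, nondegenerate maximum at the last coordinate axis. Choose $a,b>0$ so that the maximum is $1$. Then $\alpha_*=4$, and Theorem \ref{thmB} gives different tails for different coordinates:
\[
\P(X_{d,0}>x)\sim c_dx^{-4}(\log x)^{-(d-1)/2},\qquad \P(X_{i,0}>x)\sim c_ix^{-4}(\log x)^{-(d+3)/2},\quad i<d .
\]

Next let $b=0$ and $C=I$. Then $\gamma(v)=\log a+\frac12\log(1-(v'\Lambda v)^2)+\mathrm{const}$, with a unique, nondegenerate maximum at the first axis. Choose $a$ so that the maximum is $0$. Then \eqref{test} holds if and only if $d\ge4$.
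\end{example}

\subsection{Proof of the main results}

The proof of Theorem \ref{thmA} continues the Mellin transform of an invariant law across a vertical line $\re\zeta=s$ with $k(s)=1$. The line $s=0$ gives the necessity of $\gamma<0$, and the line $s=\kappa$ gives the tails. For $f\in C(\Sigma)$ and $\re\zeta<s_\infty$, put
\begin{gather*}
J_\zeta f(y)=\|y\|^\zeta f(y/\|y\|),\qquad \bar J_\zeta f(y)=J_\zeta f(y)\one_{\{\|y\|>1\}},\\
\cT_\zeta f(y)=\E J_\zeta f(F(y,Z))\quad(y\in\Sigma),\qquad D_\zeta f=P\bar J_\zeta f-\bar J_\zeta\cT_\zeta f .
\end{gather*}
Section \ref{sec:prim} shows that $\cT_s$ has a spectral gap, that $I-\cT_\zeta$ can be inverted within H\"older functions, and that $D_\zeta f$ is of lower order than $\bar J_\zeta 1$ when $f$ is H\"older.

We use two classical facts. By Landau's theorem, the Laplace transform of a positive measure on $[0,\infty)$ is singular at its abscissa of convergence \cite[Chapter II]{Widder}. The Wiener--Ikehara theorem \cite[Chapter III]{Korevaar} concerns a nondecreasing $U$ such that $\int_0^\infty e^{-wt}dU(t)$ converges for $\re w>1$. If this transform minus $a/(w-1)$ extends continuously to $\re w\ge1$, then $e^{-t}U(t)\to a$.

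\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:spec} the limits \eqref{limits} exist, $\log k$ is strictly convex, $k(0)=1$ and $k'(0)=\gamma$.

{\bf Step 1. Sufficiency.} Let $\gamma<0$. By Lemma \ref{lem:rank} there is $y\in\Gamma^\circ$. Since $F_n(y)\ge\cB^ny\ge K^{-1}\cB^n\bc$, \eqref{radius} gives $\rho(\cB)<1$. We have $k(s)<1$ for small $s>0$. Lemmas \ref{lem:mom}(a) and \ref{lem:erg} give existence, uniqueness and mixing. They also give $\E\|Y_0\|^s<\infty$ whenever $s>0$ and $k(s)<1$.

{\bf Step 2. Continuation.} Let $\pi$ be any invariant probability and put $M_\zeta(f)=\pi(\bar J_\zeta f)$. Suppose that $s\in[0,s_\infty)$, $k(s)=1$, and $M_\sigma(1)<\infty$ for all $\sigma<s$. Let $f$ be Lipschitz. Near each point of the line $\re\zeta=s$, Lemma \ref{lem:res} provides $u_\zeta$ with $(I-\cT_\zeta)u_\zeta=\lambda(\zeta)f$. Here $\lambda=1-k$ near the point $s$, and $\lambda=1$ near the other points. Invariance of $\pi$ gives
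\begin{equation}\label{mellin}
\lambda(\zeta)M_\zeta(f)=\pi(D_\zeta u_\zeta),\qquad\re\zeta<s .
\end{equation}
By Lemma \ref{lem:err} and dominated convergence, the right side is holomorphic in a full neighbourhood of the point. So $M_\zeta(f)$ continues holomorphically across the line, except for a possible pole at $s$.

{\bf Step 3. Necessity.} Suppose that $\gamma\ge0$ and that a stationary solution exists. Then $\rho(\cB)<1$ and $P$ has an invariant probability $\pi$. Step 2 applies with $s=0$. Since $M_\sigma(1)\le1$ for $\sigma<0$, there is no pole at $0$. By Landau's theorem, $M_\sigma(1)<\infty$ for some $\sigma\in(0,s_\infty)$. But $k(\sigma)>1$ by strict convexity, and this contradicts Lemma \ref{lem:mom}(b).

{\bf Step 4. Tails.} Apply Step 2 with $s=\kappa$. Let $e_\kappa$ and $\nu$ be the leading eigenfunction and eigenmeasure of $\cT_\kappa$, with $\nu(1)=\nu(e_\kappa)=1$. We have $u_\kappa=\nu(f)e_\kappa$ and $k'(\kappa)>0$. By \eqref{mellin},
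\[
M_\zeta(f)-\frac{\kappa c\,\nu(f)}{\kappa-\zeta},\qquad\text{where}\quad c=\frac{\pi(D_\kappa e_\kappa)}{\kappa k'(\kappa)},
\]
is holomorphic near $\{\re\zeta\le\kappa\}$. Lemma \ref{lem:mom}(b) gives $M_\sigma(1)\to\infty$ as $\sigma\uparrow\kappa$, so $c>0$.

For $f\ge0$, the function $U(t)=\E[\bar J_{\kappa+1}f(Y_0);\|Y_0\|\le e^t]$ has the transform $M_{\kappa+1-w}(f)$. The Wiener--Ikehara theorem gives $e^{-t}U(t)\to\kappa c\,\nu(f)$. Integrating by parts,
\[
e^{\kappa t}\,\E\big[f(Y_0/\|Y_0\|);\|Y_0\|>e^t\big]=e^{\kappa t}\int_{(t,\infty)}e^{-(\kappa+1)r}dU(r)\to c\,\nu(f).
\]
Lipschitz functions are dense in $C(\Sigma)$, so \eqref{Ytail} follows.

Let $X^\circ(y)$ be the vector of the first $n+1$ returns of the homogeneous recursion started at $y$. It is continuous and homogeneous of degree $1/2$ in $y$. Put $\Pi=\prod_{j=0}^n(1+|Z_j|)$. By \eqref{lip} and Lemma \ref{lem:root},
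\[
|X^\circ(y)|\le K\Pi\|y\|^{1/2},\qquad |(X_0,\dots,X_n)-X^\circ(Y_0)|\le K\Pi .
\]
Let $\phi$ be bounded and Lipschitz, and vanish near $0$. Given $Z_0,\dots,Z_n$, the conditional expectation of $x^\alpha|\phi|((X_0,\dots,X_n)/x)$ is at most $K\Pi^\alpha$, which is integrable. So \eqref{Ytail} and dominated convergence give
\[
x^\alpha\,\E\phi\big((X_0,\dots,X_n)/x\big)\to c\int_\Sigma\int_0^\infty\E\phi(rX^\circ(y))\,\alpha r^{-\alpha-1}dr\,\nu(dy).
\]
This proves the vague convergence. It also proves \eqref{pareto}, with
\begin{equation}\label{cu}
c(u)=c\int_\Sigma\E\big(u'(y^{(1)})^{1/2}Z\big)_+^\alpha\,\nu(dy).
\end{equation}
Since $\nu=\nu\cT_\kappa^{n}$ for all $n$, Lemma \ref{lem:rank} shows that $\nu$ is carried by $\Gamma^\circ$. Hence $c(u)>0$.
\end{proof}

In the scalar model a large $Y$ is close to a rank one matrix $Rvv'$. Its direction $v$ hardly moves, while $R$ is multiplied by $A_v$ at each step. Section \ref{sec:scalar} turns this into an expansion with a mixing measure $\mu$ on the directions (Lemma \ref{lem:dom}), and shows that $\mu$ has a continuous positive density $c_0$ (Lemma \ref{lem:dens}). The next two proofs use the notation of that section.

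\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion is part of Lemma \ref{lem:V}. Take a smooth $\varphi_0:\cP\to[0,1]$ with support in $\Omega$, equal to $1$ on $\{\kappa(v)\le\kappa_*+2\eps\}$, and put $c=\varphi_0c_0$. Apply Lemma \ref{lem:dom} to $\varphi_0$ and to $1-\varphi_0$, with $\tau=x^{-\eps/2}$. Since $\chi_\tau(re^{-\tau})\le\one_{\{r>1\}}\le\chi_\tau(re^\tau)$ and $m(\tau\kappa(v))=1+O(\tau)$, we obtain
\[
\P(R\,w(v)>x)=\int_{\cP}c(v)\,\big(w(v)/x\big)^{\kappa(v)}dv+O\big(L_w^s\,x^{-\kappa_*-\eps/2}\big),\qquad x\ge3 .
\]
Use this conditionally on $Z_0$, with $w(v)=((u'v)(v'Z_0))_+^2$ and with $x^2$ in place of $x$. Here $L_w\le K(1+|Z_0|^2)$. This proves \eqref{laplace} for $R^{1/2}(u'v)(v'Z_0)$ in place of $u'X_0$.

By \eqref{Xapprox}, these two variables differ by at most $K|Z_0|\Delta^{1/2}$. Since $\Delta^s\le KV$, the difference has a finite moment of order $2s>\alpha_*$. For small $\eps'$, it exceeds $x^{1-\eps'}$ with probability $O(x^{-\alpha_*-\eps'})$. Replacing $x$ by $x\pm x^{1-\eps'}$ changes the integral by a term of the same order. This proves \eqref{laplace}.

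The integral equals $x^{-\alpha_*}\int x^{-(\alpha(v)-\alpha_*)}\mu_u(dv)$ for a finite measure $\mu_u$ which charges every neighbourhood of every minimizer. As $x\to\infty$, all but a vanishing fraction of the last integral comes from the set where $\alpha(v)-\alpha_*$ is as small as we please. So it is slowly varying, and the error term is negligible.

The last assertion is Laplace's method in dimension $d-1$, with the large parameter $\log x$. The relevant $v$ lie at distance of order $(\log x)^{-1/2}$ from a minimizer. At a minimizer orthogonal to $u$, the factor $|u'v|^{\alpha(v)}$ therefore contributes $(\log x)^{-\alpha_*/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Now $X_{t+1}=(I+aX_tX_t')^{1/2}Z_{t+1}$ is a Markov chain with a positive continuous transition density. We consider it modulo sign, in polar coordinates $(r,v)$. Densities are taken with respect to $r^{-1}dr\,dv$, and $P^*$ is the action of one step on densities. Put
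\[
f_\tau(r,v)=r^{-\alpha(v)-\tau}\one_{\{r>1\}},\qquad\text{so that}\quad\int f_\tau=\int_{\cP}\frac{dv}{\alpha(v)+\tau}.
\]
By Lemma \ref{lem:arch}, condition \eqref{test} is equivalent to $\int f_0<\infty$. Each $k_v$ increases on $[\kappa(v),\infty)$, and $\min_vk_v(\kappa(v)+1/8)>1$. Hence the same lemma gives $r_0>1$ and $c_1>0$ such that on $\{r>r_0\}$, for all $\tau\in(0,1/2]$,
\begin{align}
P^*(f_0-f_{1/4})&\le(f_0-f_{1/4})-c_1f_{1/4},\label{super}\\
P^*(f_\tau+f_{\tau+1/4})&\ge f_\tau+f_{\tau+1/4}.\label{sub}
\end{align}

Suppose that $\int f_0<\infty$, and start the chain in $Q=\{r\le r_0\}$. By \eqref{rapid}, its density after one step is at most $K_1f_{1/4}$ outside $Q$, uniformly in the starting point. Let $g_n$ be the density of the expected occupation measure at times $1,\dots,n$ before the first return to $Q$. Then $g_{n+1}\le\one_{Q^c}(K_1f_{1/4}+P^*g_n)$. By \eqref{super} and induction, $g_n\le(K_1/c_1)(f_0-f_{1/4})$. So the mean return time to the small set $Q$ is bounded on $Q$, and an invariant probability exists \cite[Theorem 10.4.10]{MT}.

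Conversely, an invariant probability has a density $\pi$, which is bounded below on $\{1\le r\le r_0\}$. Choose $K_2$, independent of $\tau$, such that $g=(f_\tau+f_{\tau+1/4}-K_2\pi)_+$ vanishes on $Q$. By \eqref{sub}, $P^*g\ge g$. Both sides have the same finite integral, so $P^*g=g$ a.e. If $g\neq0$, then $P^*g$ is positive on $Q$, which is impossible. Hence $\int f_\tau\le K_2$, and we let $\tau\downarrow0$.
\end{proof}

\section{Case of primitive coefficients}\label{sec:prim}

Condition (K) is assumed throughout this section. On $\Sym_+$ and $\cE_+$ we use the metrics
\[
\delta(h,\wt h)=\max_{|u|=1}\big|(u'hu)^{1/2}-(u'\wt hu)^{1/2}\big|,\qquad \delta(y,\wt y)=\max_i\delta(y^{(i)},\wt y^{(i)}).
\]
They induce the usual topology, and $\delta(y,0)=\|y\|^{1/2}$. We claim that
\begin{equation}\label{lip}
\delta\big(F(y,z),F(\wt y,z)\big)\le K(1+|z|)\,\delta(y,\wt y),\qquad \delta\big(G(y,z),F(y,z)\big)\le K|z| .
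\end{equation}
Indeed, the adjoint maps also preserve $\Sym_+$. So for a unit vector $u$ we may write $\cB_i^*(uu')=\sum_{l\le d} w_lw_l'$ and $\cA_i^*(uu')=\sum_{l\le d}\wt w_l\wt w_l'$ with bounded vectors $w_l,\wt w_l$. Then $(u'F(y,z)^{(i)}u)^{1/2}$ is the Euclidean norm of the vector with entries
\[
(w_l'y^{(1)}w_l)^{1/2},\qquad (u'y^{(i+1)}u)^{1/2},\qquad \wt w_l'(y^{(1)})^{1/2}z .
\]
For $G$ only the entries of the last type change. Both bounds now follow from Lemma \ref{lem:root}. Moreover, (K-2) gives
\begin{equation}\label{lower}
\min\{\|F(y,z)\|,\|G(y,z)\|\}\ge\|\cB y\|\ge K^{-1}\|y\| .
\end{equation}
Hence $\cT_\zeta$ is a holomorphic family of bounded operators on $C(\Sigma)$ for $\re\zeta<s_\infty$. By homogeneity, $\cT_\zeta^nf(y)=\E J_\zeta f(F_n(y))$.

\begin{lemma}\label{lem:rank}
Let $N_0=dn_0$. For every $y\in\cE_+\setminus\{0\}$ and $n\ge N_0$ we have $F_n(y)^{(1)}>0$ a.s.
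\end{lemma}

\begin{proof}
Put $h_t=F_t(y)^{(1)}$. Since $h_{t+1}\ge Bh_tB'$, the rank of $h_t$ does not decrease. Also $F_t(y)\neq0$. By the Markov property it suffices to show that if $h_0$ is singular, then a.s.\ $h_{n_0}$ has larger rank.

Suppose instead that the ranks agree with positive probability. On that event, $\ran h_t$ equals the nonrandom subspace $W_t=B^t\ran h_0$ for all $t\le n_0$. By \eqref{obs},
\begin{equation}\label{ht}
h_t=(\cB^ty)^{(1)}+\sum_{j<t}\cK_{t-j}(x_jx_j'),\qquad \cK_l(h)=(\cB^{l-1}\cA h)^{(1)} .
\end{equation}
All terms are positive semidefinite, so on our event each has its range in $W_t$. The set $\{x:\ran\cK_{t-j}(xx')\subset W_t\}$ is the null space of a nonnegative quadratic form, hence a linear subspace. Given the past, $x_j$ has a density on $\ran h_j$. So this subspace must contain $W_j$, for all $j<t\le n_0$.

The matrices $m_t=(\cM^ty)^{(1)}$ satisfy \eqref{ht} with $m_j$ in place of $x_jx_j'$. By induction, $\ran m_t\subset W_t$ for $t\le n_0$. As $W_{n_0}\ne\R^d$, this contradicts (K-3).
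\end{proof}

\begin{lemma}\label{lem:spec}
Let $s<s_\infty$, and let $k(s)$ be the spectral radius of $\cT_s$.

{\rm(a)} $k(s)$ is an algebraically simple eigenvalue with a strictly positive eigenfunction $e_s$ and a positive eigenmeasure. The rest of the spectrum lies in a smaller disc.

{\rm(b)} $\rho(\cT_{s+i\theta})<k(s)$ for real $\theta\ne0$.

{\rm(c)} The function $\log k$ is real analytic and strictly convex, $k(0)=1$, and \eqref{limits} holds with $\gamma=k'(0)$.
\end{lemma}

\begin{proof}
Put $N=N_0+N_1$. If $y_j\to y$ in $\Sigma$, then a.s.\ $F_{N_0}(y_j)\to F_{N_0}(y)\in\Gamma^\circ$. By Lemma \ref{lem:tv}, the law of $F_N(y)$ is therefore continuous in total variation on all of $\Sigma$. The variables $\|F_N(y)\|^{\re\zeta}$, $y\in\Sigma$, are uniformly integrable. So $\cT_\zeta^N$ maps the unit ball to an equicontinuous set, and it is compact.

If $y\in\Gamma^\circ$, every finite sequence of returns is produced by some innovations. Hence
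\begin{equation}\label{support}
\cB^ny+t\,\Psi_n(x)\in\operatorname{supp}F_n(y)\qquad\text{for all }t>0,\ x\in\R^{dn}.
\end{equation}
Let $f\ge0$ be a nonzero element of $C(\Sigma)$. It is positive at the direction of some $\Psi_n(x)\neq0$. Taking $t$ large in \eqref{support}, we get $\cT_s^nf>0$ on $\Sigma\cap\Gamma^\circ$. By Lemma \ref{lem:rank}, $\cT_s^{n+N_0}f>0$ on $\Sigma$.

We have $k:=k(s)>0$ by \eqref{lower}. The Krein--Rutman theorem gives a nonnegative eigenfunction $e_s$ and a positive eigenmeasure $\nu_s$ for the eigenvalue $k$. By the positivity just proved, $\nu_s$ has full support, and each nonzero nonnegative eigenfunction is strictly positive. Subtracting from any such eigenfunction the largest multiple of $e_s$ below it, we see that it is a multiple of $e_s$. Since $e_s>0$, the operators $k^{-n}\cT_{s+i\theta}^n$ are bounded in $n$.

Suppose that $\cT_{s+i\theta}f=k\omega f$ with $|\omega|=1$ and $f\ne0$. Then $\cT_s|f|\ge k|f|$, and integration against $\nu_s$ shows that equality holds. So $|f|$ is a multiple of $e_s$. Put $\phi=J_{s+i\theta}f/|J_{s+i\theta}f|$. Equality in the triangle inequality gives $\phi(F(y,Z))=\omega\phi(y)$ a.s. By \eqref{support}, for $y\in\Gamma^\circ$ and $\Psi_n(x)\ne0$,
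\[
\omega^n\phi(y)=\phi\big(\cB^ny+t\Psi_n(x)\big)=t^{i\theta}\big(\phi(\Psi_n(x))+o(1)\big),\qquad t\to\infty .
\]
Thus $\theta=0$, and $\phi$ equals $\omega^n\phi(y)$ on the nonzero values of $\Psi_n$. These sets increase and have dense union. So $\omega=1$ and $\phi$ is constant. Compactness of $\cT_\zeta^N$ and boundedness of the normalized powers now give (a) and (b).

By perturbation theory, $k$ extends holomorphically to a neighbourhood of each $s$, as an eigenvalue of $\cT_\zeta$. Since $e_s>0$, the convex functions $n^{-1}\log\E\|F_n(y)\|^s$ converge to $\log k(s)$. So $\log k$ is convex, and the derivatives at $0$ converge. This proves \eqref{limits}. If $\log k$ were not strictly convex, it would be linear by analyticity. Then $|k(i\theta)|=1$ for small $\theta$, contrary to (b).
\end{proof}

For $0<\eta\le1$, let $\|f\|_\eta$ be the sum of $\|f\|_\infty$ and the $\eta$-H\"older constant of $f$ on $(\Sigma,\delta)$. Locally uniformly in $\zeta$, we have for $y,\wt y\in\Gamma\setminus\{0\}$
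\begin{equation}\label{holder}
|J_\zeta f(y)-J_\zeta f(\wt y)|\le K\|f\|_\eta\big(\|y\|^{\re\zeta}+\|\wt y\|^{\re\zeta}\big)\big(\delta(y,\wt y)\|y\|^{-1/2}\big)^\eta .
\end{equation}
To see this, scale so that $\|y\|=1$. The bound is trivial if $\delta(y,\wt y)\ge1/2$. Otherwise it follows from $|\|\wt y\|^{1/2}-1|\le\delta(y,\wt y)$ and $\delta(y,\wt y/\|\wt y\|)\le2\delta(y,\wt y)$.

\begin{lemma}\label{lem:err}
Suppose that $(\re\zeta)_++\eta/2<s_\infty$. Then, locally uniformly in $\zeta$, we have $\|\cT_\zeta f\|_\eta\le K\|f\|_\eta$. If $\rho(\cB)<1$, we also have
\[
|D_\zeta f(y)|\le K\|f\|_\eta(1+\|y\|)^{\re\zeta-\eta/2},\qquad y\in\Gamma .
\]
\end{lemma}

\begin{proof}
For $\|y\|\ge1$, both $\|F(y,Z)\|$ and $\|G(y,Z)\|$ lie between $K^{-1}\|y\|$ and $K(1+|Z|)^2\|y\|$. Insert \eqref{lip} in \eqref{holder} and use $\E(1+|Z|)^{2(\re\zeta)_++\eta}<\infty$. This gives the first bound. It also gives the second for large $\|y\|$, where the truncation in $\bar J_\zeta$ has no effect. For bounded $y$, both terms of $D_\zeta f$ are $O(\|f\|_\infty)$.
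\end{proof}

The bound $\|\cT_\zeta^nf\|_\eta\le K^n\|f\|_\eta$ grows exponentially. It suffices because we may lower the H\"older exponent.

\begin{lemma}\label{lem:res}
Each $e_s$ is H\"older. Let $k(s)=1$, let $f$ be Lipschitz and let $\re\zeta_0=s$. On some disc around $\zeta_0$ there is a holomorphic family $u_\zeta\in C(\Sigma)$, bounded in $\|\cdot\|_\eta$ for some $\eta>0$, such that
\[
(I-\cT_\zeta)u_\zeta=\begin{cases}f&\text{if }\zeta_0\neq s,\\ (1-k(\zeta))f&\text{if }\zeta_0=s.\end{cases}
\]
In the second case $u_s=\lim_n\cT_s^nf$.
\end{lemma}

\begin{proof}
Suppose that $\|g_n\|_\infty\le K\rho^n$ with $\rho<1$, and that $\|g_n\|_{\eta_0}\le K^{n+1}$. For $\eta<\eta_0$,
\[
\|g_n\|_\eta\le3\|g_n\|_\infty^{1-\eta/\eta_0}\|g_n\|_{\eta_0}^{\eta/\eta_0} .
\]
So $\sum_n\|g_n\|_\eta<\infty$ for a small $\eta$ depending only on $K,\rho,\eta_0$. In each use below, the first hypothesis follows from Lemma \ref{lem:spec} and perturbation theory, and the second from Lemma \ref{lem:err}. Both hold uniformly on a small disc.

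For $e_s$, take the successive differences of $k(s)^{-n}\cT_s^n1$, which converges to a positive multiple of $e_s$. If $\zeta_0\ne s$, take $g_n=\cT_\zeta^nf$ and $u_\zeta=\sum_{n\ge0}g_n$. If $\zeta_0=s$, take $g_n=\cT_\zeta^n(\cT_\zeta-k(\zeta))f$ and $u_\zeta=f+\sum_{n\ge0}g_n$.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $\rho(\cB)<1$, $0<s<s_\infty$ and $V_s=\bar J_se_s$.

{\rm(a)} If $k(s)<1$, then $V_s$ satisfies \eqref{drift}.

{\rm(b)} If $k(s)\ge1$, then $\int\|y\|^s\pi(dy)=\infty$ for every invariant probability $\pi$.
\end{lemma}

\begin{proof}
By the last two lemmas, $PV_s=k(s)V_s+O((1+\|y\|)^{s-\eta/2})$ for some $\eta>0$. This proves (a).

If $k(s)>1$, put $W=V_s$. If $k(s)=1$, put $W=V_s-V_\sigma$ with $(s-\eta/2)_+<\sigma<s$; here $k(\sigma)<1$ by strict convexity. In both cases $W\to\infty$, and $PW\ge W$ outside a bounded set. Choose $l$ so large that $W\le l$ on this set and $\pi(W\le l)>0$. Then $g=(W-l)_+$ satisfies $Pg\ge g$ everywhere.

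Since $\cA\ne0$, the variable $G(y,Z)$ is unbounded for every $y$. Hence $Pg>0=g$ on $\{W\le l\}$. This is incompatible with $\pi(Pg)=\pi(g)<\infty$, which proves (b).
\end{proof}

\begin{remark}\label{rem:root}
By Lemma \ref{lem:rank} and compactness, there is $\eps>0$ such that $\P(F_{N_0}(y)^{(1)}>\eps I)\ge1/2$ for all $y\in\Sigma$. Also $\|\cA(xx')\|\ge(w'x)^2$ for some $w\neq0$. Hence, for $s>0$,
\[
k(s)^{N_0+1}\ge\min_{y\in\Sigma}\E\|F_{N_0+1}(y)\|^s\ge\tfrac12(\eps|w|^2)^s\min_{|v|=1}\E|v'Z|^{2s}.
\]
In the two cases mentioned after Theorem \ref{thmA}, the right side tends to infinity as $s\uparrow s_\infty$. So $\kappa$ exists when $\gamma<0$.
\end{remark}

\section{Case of scalar coefficients}\label{sec:scalar}

In the first three subsections we make the assumptions of Theorem \ref{thmB}. Then $b<1$, $\Gamma=\Sym_+$, $H=\bar C+Y$ and $Y_{t+1}=bY_t+aX_tX_t'$. The function $\kappa(v)$ is positive, and it is smooth by the implicit function theorem. Let $\lambda_1\ge\lambda_2$ denote the two largest eigenvalues, and put
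\[
R=1+\lambda_1(Y),\qquad \Delta=1+\lambda_2(Y),\qquad \eta=\min\{1/2,\kappa_*/3\}.
\]
Let $v=v(Y)\in\cP$ be a measurable choice of a top eigenvector. The notation $f\asymp g$ means that $f/g$ lies between positive constants. Thus $R\asymp\lambda_1(H)$ and $\Delta\asymp\lambda_2(H)$.

\subsection{Freezing of the direction}

\begin{lemma}\label{lem:V}
The conclusions of Lemma \ref{lem:erg} hold, and $\pi(R^\sigma)<\infty$ for $\sigma<\kappa_*$. There are $s\in(\kappa_*,\kappa_*+\eta)$ and a function $V\asymp R^{s-\eta}\Delta^\eta$ which satisfies \eqref{drift}. In particular $\pi(V)<\infty$.
\end{lemma}

\begin{proof}
One step sends $H$ to $C+H^\circ$, where $H^\circ=H^{1/2}(bI+aZZ')H^{1/2}$. Fix $i\ne j$. Let $w,\wt w$ be obtained by orthonormalizing the $i$th and $j$th columns of $H^{1/2}$, in this order. Write $H_{[ij]}=H_{ii}H_{jj}-H_{ij}^2$. Then
\[
H^\circ_{ii}=A_wH_{ii},\qquad H^\circ_{[ij]}=\big(A_wA_{\wt w}-a^2(w'Z)^2(\wt w'Z)^2\big)H_{[ij]} .
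\]
For $0<\sigma<\kappa_*$ we have $\max_wk_w(\sigma)<1$. So $V^0_\sigma=\sum_iH_{ii}^\sigma$ satisfies \eqref{drift}, and the first sentence follows.

Put $g_{ij}(H)=H_{ii}^{s-2\eta}H_{[ij]}^\eta$. The ratio $g_{ij}(H^\circ)/g_{ij}(H)$ is a.s.\ strictly smaller than $A_w^{s-\eta}A_{\wt w}^\eta$. For $s=\kappa_*$, its mean is therefore less than $1$ by H\"older's inequality. The mean is continuous in $(s,w,\wt w)$. So for some $s\in(\kappa_*,\kappa_*+\eta)$ it is at most $\rho<1$, for all orthonormal pairs.

With $n=1+\|H^\circ\|$, we have
\[
(H^\circ+C)_{ii}^{s-2\eta}\le(H^\circ_{ii})^{s-2\eta}+Kn^{(s-2\eta-1)_+},\qquad (H^\circ+C)_{[ij]}^\eta\le(H^\circ_{[ij]})^\eta+Kn^\eta .
\]
Since $\eta\le\min\{1,s-2\eta\}$, this gives $g_{ij}(H^\circ+C)\le g_{ij}(H^\circ)+Kn^{s-\eta}$. Hence $Pg_{ij}\le\rho g_{ij}+KV^0_{s-\eta}$. It follows that $V=\sum_{i\ne j}g_{ij}+K_1V^0_{s-\eta}$ satisfies \eqref{drift} for large $K_1$.

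By interlacing, $H_{[ij]}\le\lambda_1(H)\lambda_2(H)$, which gives the upper bound for $V$. For the lower bound, choose $i$ with $H_{ii}\ge\lambda_1(H)/d$. The Schur complement of $H_{ii}$ is obtained from $H$ by subtracting a rank one matrix, so its trace is at least $\lambda_2(H)$. Its diagonal entries are $H_{[ij]}/H_{ii}$, $j\neq i$. One of them is at least $\lambda_2(H)/d$.
\end{proof}

From now on $s$ and $V$ are fixed. For a function $f$ on $[b,\infty)\times\cP$, let $\|f\|_*$ be the least constant such that $|f(r,v)|\le\|f\|_*r^s$ and
\[
|f(r,v)-f(\wt r,\wt v)|\le\|f\|_*\max\{r,\wt r\}^s\big(|\log(r/\wt r)|+\dist(v,\wt v)\big)^{2\eta}.
\]
We also regard $f$ as the function $f(R,v)$ of $Y$. Define
\[
Df(Y)=Pf(Y)-\E f(RA_v,v),
\]
where $Y$ is fixed and the expectation is over $Z$.

\begin{lemma}\label{lem:freeze}
We have $|Df|\le K\|f\|_*V$.
\end{lemma}

\begin{proof}
Since $H=Rvv'+O(\Delta)$, Lemma \ref{lem:root} gives
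\begin{equation}\label{Xapprox}
X=H^{1/2}Z=R^{1/2}(v'Z)v+O(|Z|\Delta^{1/2}).
\end{equation}
So the next state is $RA_vvv'+O((1+|Z|^2)(R\Delta)^{1/2})$. Let $R_1,v_1$ belong to this state. Both $R_1$ and $RA_v$ lie between $bR$ and $K(1+|Z|^2)R$. The perturbation bounds for the top eigenvalue and eigenvector of a rank one matrix yield
\[
|\log(R_1/(RA_v))|+\dist(v_1,v)\le K(1+|Z|^2)(\Delta/R)^{1/2}.
\]
Thus $|Df|\le K\|f\|_*R^s(\Delta/R)^\eta$.
\end{proof}

\subsection{The dominant term}

We first locate the zeros of $1-k_v(\zeta)$. The laws of $\log A_v$, weighted by $A_v^\sigma$, have densities. These form a compact subset of $L^1$ as $v$ ranges over $\cP$ and $\sigma$ over $[2\eta,s]$. By the Riemann--Lebesgue lemma, $k_v(\zeta)\to0$ uniformly as $|\im\zeta|\to\infty$ in this strip. For $2\eta\le\re\zeta\le\kappa_*$ we have $|k_v(\zeta)|<1$, unless $\zeta=\kappa_*=\kappa(v)$. Near such points the zero set is the graph $\zeta=\kappa(v)$, by the implicit function theorem.

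By compactness there is therefore $\eps>0$, with $\kappa_*+4\eps<s$, such that in the strip $2\eta\le\re\zeta\le\kappa_*+4\eps$ the only possible zero of $1-k_v$ is the simple zero $\kappa(v)$. In this strip $|1-k_v(\zeta)|$ is bounded below, uniformly in $v$, when $|\zeta-\kappa(v)|\ge\eps$.

Let $\|\cdot\|_H$ be the $2\eta$-H\"older norm on $\cP$. Put $\Omega=\{v:\kappa(v)<\kappa_*+3\eps\}$ and $\omega(v)=\kappa(v)k_v'(\kappa(v))>0$. For H\"older $\varphi$ with support in $\Omega$, define
\begin{equation}\label{mu}
\mu(\varphi)=\pi(Df),\qquad f(r,v)=\varphi(v)\,r^{\kappa(v)}/\omega(v).
\end{equation}
This is finite by Lemma \ref{lem:freeze}, since $\|f\|_*\le K\|\varphi\|_H$. Let $\xi$ be a random variable with a smooth density supported in $[-1,1]$. Put $m(\zeta)=\E e^{\zeta\xi}$ and $\chi_\tau(r)=\P(re^{\tau\xi}>1)$.

\begin{lemma}\label{lem:dom}
Let $w\ge0$ be a Lipschitz function on $\cP$, and let $L_w\ge1$ bound both $w$ and its Lipschitz constant. For $x\ge1$ and $0<\tau\le1$, put $I=\pi\big(\varphi(v)\chi_\tau(Rw(v)/x)\big)$ and $\vartheta=\|\varphi\|_HL_w^s/\tau$.

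{\rm(a)} If $\varphi$ has support in $\Omega$, then
\[
I=\mu\big(\varphi\,(w/x)^{\kappa(\cdot)}m(\tau\kappa(\cdot))\big)+O(\vartheta x^{-\kappa_*-4\eps}).
\]

{\rm(b)} If $\varphi$ vanishes on $\{\kappa(v)<\kappa_*+2\eps\}$, then $I=O(\vartheta x^{-\kappa_*-\eps})$.
\end{lemma}

\begin{proof}
Define
\[
f^\sigma(r,v)=\frac{\varphi(v)}{2\pi i}\int_{\re\zeta=\sigma}\frac{(rw(v)/x)^\zeta}{1-k_v(\zeta)}\,m(\tau\zeta)\,\frac{d\zeta}\zeta .
\]
We have $\int_0^\infty r^{-\zeta-1}\chi_\tau(r)dr=m(\tau\zeta)/\zeta$. So Mellin inversion gives
\[
f^{2\eta}(r,v)-\E f^{2\eta}(rA_v,v)=\varphi(v)\chi_\tau(rw(v)/x).
\]
The function $f^{2\eta}$ is $O(r^{2\eta})$, hence $\pi$-integrable. By invariance, $I=\pi(Df^{2\eta})$.

Now move the line of integration, for each fixed $(r,v)$. In case (a), move it to $\sigma=\kappa_*+4\eps$. This gives
\[
f^{2\eta}(r,v)=\varphi(v)\,(rw(v)/x)^{\kappa(v)}\,m(\tau\kappa(v))/\omega(v)+f^\sigma(r,v).
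\]
By \eqref{mu}, the first term produces the main term. In case (b), move it to $\sigma=\kappa_*+\eps$; no pole is crossed.

On the new line, $1-k_v(\zeta)$ is bounded away from $0$ on the support of $\varphi$, and $k_v(\zeta)$ is $K|\zeta|$-Lipschitz in $v$. Also $|t^\zeta-\wt t^{\,\zeta}|\le|\zeta|\sigma^{-1}|t^\sigma-\wt t^{\,\sigma}|$ for $t,\wt t\ge0$, and $\sigma\ge2\eta$. Therefore
\[
\big\|\varphi\,(rw/x)^\zeta/(1-k_v(\zeta))\big\|_*\le K|\zeta|\,\|\varphi\|_HL_w^s\,x^{-\sigma}.
\]
Since $|m(\tau\zeta)|\le K(1+\tau|\zeta|)^{-2}$, we get $\|f^\sigma\|_*\le K\vartheta x^{-\sigma}$. Lemma \ref{lem:freeze} finishes the proof.
\end{proof}

Put $\beta_x(v)=x^{\kappa(v)}/m(\kappa(v))$. Part (a) with $w=\tau=1$, applied to $\varphi\beta_x$, gives
\begin{equation}\label{muapprox}
\mu(\varphi)=\pi\big(\varphi(v)\beta_x(v)\chi_1(R/x)\big)+O(\|\varphi\|_Hx^{-\eps/2}).
\end{equation}
In particular $\mu$ is a positive Radon measure on $\Omega$.

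\subsection{The density of the direction}

\begin{lemma}\label{lem:rot}
For each $N$ there is $K_N$ with the following property. For small $\theta$, every rotation $O$ with $\|O-I\|\le\theta$, and every measurable $g:\Sym_+\to[0,1]$,
\[
\int g(OyO')\,\pi(dy)\le(1+\theta^{1/2})\pi(g)+K_N\theta^N .
\]
\end{lemma}

\begin{proof}
By geometric ergodicity we may replace $\pi$ by the law of $G_n(0)=\Psi_n(x)$, with $n=\lceil\theta^{-1/8}\rceil$. The returns $x=(x_0,\dots,x_{n-1})$ have the density
\[
p_n(x)=\prod_{j<n}(\det H_j)^{-1/2}p(z_j),\qquad H_j=\bar C+\Psi_j(x_0,\dots,x_{j-1}),\quad z_j=H_j^{-1/2}x_j .
\]
Rotate all returns by $O$. Then $\Psi_j$ becomes $O\Psi_jO'$, and $H_j$ becomes $O\wt H_jO'$, where $\wt H_j-H_j=O'\bar CO-\bar C$. Hence
\[
\frac{p_n(Ox)}{p_n(x)}=\prod_{j<n}\det M_j\,\frac{p(M_jz_j)}{p(z_j)},\qquad M_j=O\wt H_j^{-1/2}H_j^{1/2}.
\]
Both $H_j$ and $\wt H_j$ are bounded below by a fixed positive multiple of $I$. So $\delta(H_j,\wt H_j)\le K\theta$, and Lemma \ref{lem:root} gives $\|M_j-I\|\le K\theta$.

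By (S-2) there is a small $\iota>0$ such that, on the event $\max_j|z_j|\le\theta^{-\iota}$, the logarithm of the ratio is $O(n\theta^{7/8})=O(\theta^{3/4})$. The complement of this event has probability $O(\theta^N)$ for every $N$, since $Z$ has all moments. The change of variables $x\mapsto Ox$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:dens}
The measure $\mu$ has a continuous, strictly positive density $c_0$ on $\Omega$.
\end{lemma}

\begin{proof}
{\bf Step 1. Existence and continuity.} The proof of Lemma \ref{lem:tv} shows that $\pi$ is absolutely continuous on $\Sym$. So the top eigenvalue is a.s.\ simple, and $v(OYO')=Ov(Y)$. Let $\varphi\ge0$ and $\|O-I\|\le2\theta$, and let $\varphi$ and $\varphi\circ O$ have supports in $\Omega$. Apply \eqref{muapprox} to both, with $x=\theta^{-2N/\eps}$. We have $\beta_x(Ov)/\beta_x(v)=1+O(\theta\log x)$. Lemma \ref{lem:rot}, used with an exponent large enough to absorb $\max\beta_x$, gives for small $\theta$
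\begin{equation}\label{murot}
\mu(\varphi\circ O)\le(1+2\theta^{1/2})\mu(\varphi)+K_N\theta^N\|\varphi\|_H .
\end{equation}

Let $\phi_\theta(e,v)$ be the multiple of $(\theta-\dist(e,v))_+$ with $\int\phi_\theta(e,v)dv=1$, and put $c_\theta(e)=\mu(\phi_\theta(e,\cdot))$. Below, $e$ stays in a compact subset of $\Omega$. Write $t\approx\wt t$ if, for every $N$, each of the two quantities is at most $1+K\theta^{1/2}$ times the other plus $K_N\theta^N$.

Since $\|\phi_\theta(e,\cdot)\|_H\le K\theta^{-d}$, \eqref{murot} gives $c_\theta(\wt e)\approx c_\theta(e)$ whenever $\dist(e,\wt e)\le2\theta$. Integral kernels on $\cP$ which depend only on the distance commute. Hence
\[
c_{\theta/2}(e)\approx\int\phi_\theta(e,\wt e)c_{\theta/2}(\wt e)\,d\wt e=\int\phi_{\theta/2}(e,\wt e)c_\theta(\wt e)\,d\wt e\approx c_\theta(e).
\]
The errors are summable along $\theta=2^{-j}$. So along this sequence $c_\theta$ converges locally uniformly to a continuous function $c_0$, which is the density of $\mu$. Moreover,
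\begin{equation}\label{cupper}
c_\theta(e)\le Kc_0(e)+K_N\theta^N\qquad\text{for every }N .
\end{equation}

{\bf Step 2. Positivity.} Fix $e\in\Omega$. By \eqref{cupper} it is enough to bound $c_\theta(e)$ below by some fixed power of $\theta$. Put $f(r,v)=(\theta-\dist(e,v))_+\,r^{\kappa(v)}$. Then $\|f\|_*$ is bounded uniformly in small $\theta$, and $\E f(rA_v,v)=f(r,v)$. Therefore
\[
|Pf-f|\le KV,\qquad \pi(Pf-f)=\mu\big(\omega\cdot(\theta-\dist(e,\cdot))_+\big)\le Kc_\theta(e).
\]

Let $W=f-K_1V-K_2$. By \eqref{drift} we can choose $K_1$ so that $PW-W\ge V-K_3$, with $K_3$ not depending on $K_2$. Then we choose $K_2$ so large that $W>0$ forces $V\ge K_3+1$. These constants do not depend on $\theta$, and $P(W_+)-W_+\ge\one_{\{W>0\}}$. The function $f-W_+$ lies between $0$ and $K_1V+K_2$, so it is $\pi$-integrable. Consequently
\[
\pi(W>0)\le\pi\big(P(W_+)-W_+\big)=\pi(Pf-f)\le Kc_\theta(e).
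\]

To bound $\pi(W>0)$, start the stationary chain in a bounded set of positive measure, and require that
\[
X_j\in Q_j=\{x:\ 2^j\le e'x\le2^{j+1},\ |x-(e'x)e|\le1\},\qquad 0\le j<n .
\]
Suppose that this holds before time $j$. Then $e'H_je\asymp4^j$ and the quadratic form $H_j$ is bounded on $e^\perp$, so $\det H_j\le K4^j$. For $j\ge1$, every $x\in Q_j$ is within distance $5$ of $tX_{j-1}$ for some $t\in[1,4]$. Since $H_j\ge\bar C+aX_{j-1}X_{j-1}'$, the vector $H_j^{-1/2}x$ is bounded; for $j=0$ this is clear. The volume of $Q_j$ is of order $2^j$. So the conditional probability of $X_j\in Q_j$ is bounded below, and the whole event has probability at least $K^{-n}$.

On this event, at time $n$ we have $R\asymp4^n$, $\Delta\le K$ and $\dist(v,e)\le K2^{-n}$. Hence
\[
W\ge(\theta-K2^{-n})_+R^{\kappa_*}-KR^{s-\eta}.
\]
Since $s-\eta<\kappa_*$, this is positive for some $n=O(\log(1/\theta))$. Thus $c_\theta(e)\ge\theta^{K}$ for small $\theta$.
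\end{proof}

\subsection{The ARCH recursion}

We now make the assumptions of Theorem \ref{thmC}, and take $P^*$ and $f_\tau$ from its proof. By (S-2), $p$ varies by a bounded factor on a ball around $z$ whose radius is a negative power of $1+|z|$. As $Z$ has all moments, it follows that
\begin{equation}\label{rapid}
p(z)+|\nabla p(z)|\le K_N(1+|z|)^{-N}\qquad\text{for every }N .
\end{equation}

\begin{lemma}\label{lem:arch}
The function $\alpha(v)$ is Lipschitz, and it lies between two positive multiples of $\max\{-\gamma(v),0\}$. Uniformly in $v\in\cP$ and $\tau\in[0,1]$,
\[
P^*f_\tau(\varrho,v)=f_\tau(\varrho,v)\big(k_v(\kappa(v)+\tau/2)+O(\varrho^{-1/2})\big),\qquad\varrho\to\infty .
\]
\end{lemma}

\begin{proof}
Let $e$ be the first coordinate vector. If $O$ is a rotation with $Oe=\pm v$, then $k_v(\sigma)=\int(az_1^2)^\sigma p(Oz)dz$. This tends to infinity with $\sigma$, uniformly in $v$, so $\kappa(\cdot)$ is bounded. Consider $(k_v(\sigma)-1)/\sigma$ for bounded $\sigma\ge0$. It equals $\gamma(v)$ at $\sigma=0$, and it is Lipschitz in $v$ by \eqref{rapid}. Its derivative in $\sigma$ is $\int_0^1tk_v''(t\sigma)dt$, which lies between positive constants. This proves the first sentence.

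Write the present state as $rOe$ and the innovation as $Oz$, where $O$ is integrated against the Haar probability on rotations. The next state is $O\xi$, where
\[
\xi=\big((1+ar^2)^{1/2}z_1,z_2,\dots,z_d\big),\qquad \varrho^2:=|\xi|^2=ar^2z_1^2+|z|^2 .
\]
Choose a rotation $T=T(r,z)$ with $T\xi=\pm\varrho e$ and $\|T-I\|\le2|z|/\varrho$. For fixed $(r,z)$, substitute $OT$ for $O$. Then change the variable $r$ to $\varrho$. We find that $P^*f(\varrho,v)$ is the average, over the rotations with $Oe=\pm v$, of
\begin{equation}\label{adjoint}
\int_{|z|<\varrho}f(r,OTe)\,p(OTz)\,\frac{\varrho^2}{\varrho^2-|z|^2}\,dz,\qquad r^2=\frac{\varrho^2-|z|^2}{az_1^2}.
\end{equation}

Take $f=f_\tau$ and a small $\iota>0$. We have $f_\tau\le\one_{\{r>1\}}$. For $r>1$, the last factor of the integrand is at most $\varrho^2(\varrho^2-|z|^2)^{-3/4}(az_1^2)^{-1/4}$, whose integral over the ball is $K\varrho^d$. By \eqref{rapid}, the region $|z|>\varrho^\iota$ therefore contributes $O(\varrho^{-N})$ for every $N$.

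In the region $|z|\le\varrho^\iota$ we have $r>1$ for large $\varrho$, and $\alpha(OTe)=\alpha(v)+O(\varrho^{\iota-1})$. By (S-2), $p(OTz)=p(Oz)(1+O(\varrho^{-1/2}))$ if $\iota$ is small enough. So the integrand in \eqref{adjoint} equals
\[
f_\tau(\varrho,v)\,(az_1^2)^{\kappa(OTe)+\tau/2}\,p(Oz)\,\big(1+O(\varrho^{-1/2})\big).
\]
Replacing $\kappa(OTe)$ by $\kappa(v)$ changes the power of $az_1^2$ by at most $K\varrho^{\iota-1}|\log(az_1^2)|(1+|z|)^K$. This is integrable against $p(Oz)$, and the lemma follows.
\end{proof}

\section{Applications}\label{sec:appl}

\emph{Full BEKK models.} Let $\cA_1$ contain a term $AhA'$ with $A\neq0$, and let $\cB_1$ contain a term $BhB'$ with $B$ invertible. The other terms and lags are arbitrary. Suppose that the words of length $2d-1$ in $A$ and $B$ span all $d\times d$ matrices. Then $(\cA_1+\cB_1)^n(h)>0$ for $n\ge2d-1$ and $h\in\Sym_+\setminus\{0\}$. Since $(\cM^ny)^{(1)}\ge(\cA_1+\cB_1)^{n-i+1}(y^{(i)})$, conditions (K-2) and (K-3) hold.

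These requirements on $(A,B)$ fail on an algebraic set, and this set is proper. Indeed, let $A$ have all entries equal to $1$, and let $B$ be diagonal with distinct positive entries. The words $B^iA^{2d-1-i-j}B^j$, $0\le i,j<d$, are positive multiples of $B^iAB^j$, and these span by Vandermonde's determinant. So Theorem \ref{thmA} applies on an open set of BEKK parameters of full measure. In particular, for innovations as in Remark \ref{rem:root}, the component-wise different indices sought in \cite{MS} can occur only on a null set of parameters.

\smallskip
\emph{Integrated models.} Assume (K), $\E ZZ'=I$ and $s_\infty>1$. Then $\E F_n(y)=\cM^ny$. On $\cE_+$ the norm is comparable with the sum of the traces, so \eqref{radius} gives $k(1)=\rho(\cM)$. If $\rho(\cM)=1$, strict convexity gives $\gamma<0$ and $\kappa=1$. Thus every such integrated model has a stationary solution, and $\P(u'X_t>x)\sim c(u)x^{-2}$ for all $u\neq0$. For $q=1$ we have $\cM=\cA_1+\cB_1$, so this is the boundary of the region covered by \cite{BFS}.

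\smallskip
\emph{Asymmetric models.} A leverage term as in \cite{KN} leads to
\[
H_{t+1}=C+AX_tX_t'A'+A_-X_t^-(X_t^-)'A_-'+BH_tB',
\]
where $x^-$ is the componentwise negative part. Suppose that $Z$ and $(A,B)$ satisfy (K). Suppose also that $h\mapsto AhA'+A_-JhJA_-'$ is invertible on $\Sym$ for each diagonal matrix $J$ with entries $0$ or $1$. These conditions hold for almost all $(A,A_-,B)$.

Then Theorem \ref{thmA} remains true, with $\cA(xx')$ replaced throughout by the new term, which is still positively homogeneous of degree two in $x$. Three points in the proof need a comment. In Lemma \ref{lem:tv} we have $\cE_1=\Sym$, and we apply the submersion argument to the polynomial belonging to each sign pattern of the returns. The bounds \eqref{lip} hold because $x\mapsto x^-$ is Lipschitz. In Lemma \ref{lem:rank}, identity \eqref{ht} becomes a lower bound for $h_t$, which is all that is used.

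\section{Conclusions and further comments}\label{sec:concl}

\subsection{Constants}

Removing the truncation in $\bar J_\kappa e_\kappa$ changes this function by a bounded one, which does not affect $\pi(D_\kappa e_\kappa)$. So the constant in \eqref{Ytail} and \eqref{cu} is
\[
c=\frac{\E\big[J_\kappa e_\kappa(G(Y_0,Z_0))-J_\kappa e_\kappa(F(Y_0,Z_0))\big]}{\kappa k'(\kappa)} .
\]
This has the form of Goldie's constant \cite{Goldie}. Formula \eqref{mu} is its counterpart with one index for each direction. If $\E ZZ'=I$ and $a+b=1$ in Theorem \ref{thmB}, then $\alpha(v)=2$ for all $v$, and \eqref{laplace} gives an exact power tail even for non-spherical $Z$.

\subsection{Open questions}

We have treated primitive coefficients and scalar coefficients. Diagonal and triangular BEKK models with distinct diagonal entries and non-spherical innovations lie between them, and our theorems do not cover these. The scalar case shows that the indices of the coordinate axes need not determine the tails, since the minimizer of $\alpha(v)$ need not be an axis. What replaces the index formula of \cite{MS} for such models?

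Theorem \ref{thmC} is proved only for $b=0$ and $C=I$. We expect the test \eqref{test} to be valid for all $b\ge0$ and $C>0$. We also do not know whether Theorem \ref{thmB} holds for innovations with only finitely many moments.

\appendix
\section{A Lipschitz bound for the square root}

The metric $\delta$ of Section \ref{sec:prim} is the Hausdorff distance between ellipsoids. A bound of the following kind is due to Goffin and Hoffman \cite{GH}. We include a short proof.

\begin{lemma}\label{lem:root}
For $h,\wt h\in\Sym_+$ we have $\|h^{1/2}-\wt h^{1/2}\|\le4d\,\delta(h,\wt h)\le4d\,\|h-\wt h\|^{1/2}$.
\end{lemma}

\begin{proof}
The second inequality is clear. Put $M=h^{1/2}$, $\wt M=\wt h^{1/2}$ and $\delta=\delta(h,\wt h)$; we may assume that $\delta>0$. For all $w$,
\[
|w'(h-\wt h)w|\le\delta|w|\,(|Mw|+|\wt Mw|).
\]
Let $Mu=\lambda u$ and $\wt M\wt u=\wt\lambda\wt u$ for unit vectors $u,\wt u$. Then $|\wt Mu|\le\lambda+\delta$ and $|M\wt u|\le\wt\lambda+\delta$. Polarization with $w=u\pm\wt u$ gives
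\[
(\lambda+\wt\lambda)\,|u'(M-\wt M)\wt u|=|u'(h-\wt h)\wt u|\le2\delta(\lambda+\wt\lambda+\delta).
\]
If $\lambda+\wt\lambda\ge\delta$, it follows that $|u'(M-\wt M)\wt u|\le4\delta$. Otherwise $|u'(M-\wt M)\wt u|\le\lambda+\wt\lambda<\delta$. Summing squares over the two orthonormal eigenbases bounds the Hilbert--Schmidt norm of $M-\wt M$ by $4d\delta$.
\end{proof}

\end{document}
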